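# A counting law for photon-assisted multistability in doped semiconductor superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many stationary states a strong THz field creates in a weakly coupled doped superlattice, which field profiles they have, and how many are stable. We use the self-consistent sequential tunneling model in the multiphoton limit, at an arbitrary fixed ratio of linewidth to photon energy. For $N$ wells at fixed bias, the number of stable states in a given range of profiles is asymptotic to an explicit constant times $(eFd/\hbar\omega)^{N-1}$. Here $F$ is the ac amplitude and $d$ the superlattice period. States with $k$ unstable modes are $\binom{N-1}{k}$ times as numerous. The stable profiles become dense in a region that we find in closed form. Photoinduced multistability is therefore unbounded, even for two wells and even when the sidebands are unresolved.

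---

A doped, weakly coupled superlattice (SL) can carry several different currents at one bias, because its space charge can be arranged in several ways. Radiation adds photon-assisted tunneling (PAT) channels, and field domains held by these channels have been observed [1]. Aguado and Platero [2] introduced an ac field into the self-consistent model of Ref. [3] and found numerically that multiphoton processes create new coexisting solutions. Their ten-well example has three stable and two unstable states at one voltage. Further numerical results are collected in Ref. [4]. The analytical work concerns structures without radiation. It includes sufficient conditions for pinned and stable domain walls [5], spatially chaotic states of bistable chains [6], and the bifurcations of resonant tunneling diodes in series [7]. To our knowledge, the number of states created by the radiation has not been determined.

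Here we derive the leading term of that number for strong driving, together with the distribution of the states over field profiles and numbers of unstable modes. The result is Eq. (13) below. Several ingredients are borrowed. The line shape of one barrier is the Tien–Gordon sum [8]. Its Stückelberg fringes are known to survive when the sidebands overlap [9], and such sums have been evaluated with the Lerche–Newberger formula [10]. Counting zeros by averaging goes back to Kac and Rice, and has been used to sort the equilibria of random systems by instability index [11]. Pinning by fine oscillations is familiar from wiggly energy landscapes [12]. The new result is the counting law for the self-consistent SL, which is not assumed to be random or to have a potential.

We consider $N\ge2$ wells and put $M=N-1$. Let $u_1,\dots,u_M$ be the dc potential energy drops between neighboring wells, and let $u_0$ and $u_N$ be the drops at the emitter and the collector. The bias fixes $\sum_{i=0}^Nu_i=U$, so the state is $u=(u_1,\dots,u_N)$. If $I_i$ is the current through barrier $i$, the densities obey $e\dot n_i=I_{i-1}-I_i$. Summing these equations gives

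$$
\sum_{l=1}^N C_{il}\,\dot u_l=-R_i(u),\qquad R_i=I_i-I_0,\qquad i=1,\dots,N. \tag{1}
$$

The mean-field Coulomb interaction determines $n_i(u)$ and the capacitance matrix $C_{il}=e\,\partial(n_1+\dots+n_i)/\partial u_l$. We require $C$ to be smooth, symmetric and positive definite. For sheet charges, $e(n_i-N_D)=c(u_i-u_{i-1})$ with $N_D$ the doping per well, and $C_{il}=c(\delta_{il}+1)$.

Write $\Omega=\hbar\omega$, $A=eFd$ and $\alpha=A/\Omega$. Let $L_\gamma(x)=\gamma/[\pi(x^2+\gamma^2)]$ be the spectral function of a level. The time-averaged interwell current of Ref. [2] is

$$
I_i=\sum_j\sum_{m=-\infty}^{\infty}J_m^2(\alpha)\int d\epsilon\,
L_\gamma(\epsilon)\,L_\gamma(\epsilon+u_i-E_j+m\Omega)\,S_{ij}(\epsilon,m\Omega;u), \tag{2}
$$

$$
S_{ij}(\epsilon,w;u)=\mathcal T_{ij}(\epsilon,w;u)\,k_BT\,
\ln\frac{1+e^{(\mu_i-\epsilon)/k_BT}}{1+e^{(\mu_{i+1}-u_i-\epsilon-w)/k_BT}} .
$$

The energies $E_j$ of the finitely many subbands C$j$ and the Fermi energies $\mu_i(n_i)$ are measured from the ground level of their own well. The factor $\mathcal T_{ij}$ contains the transmission coefficient and all constants.

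By the multiphoton limit we mean

$$
\Omega\to0\quad\text{with}\quad A,\ U,\ N\quad\text{and}\quad g=2\gamma/\Omega>0\quad\text{fixed}. \tag{3}
$$

The sidebands are resolved for $g\ll1$ and overlap for $g\gtrsim1$. A common factor in all currents only changes the unit of time, so tunneling can be kept slower than scattering along this limit.

We work in an open set $D$ of states, convex in the $u_N$ direction, and make four assumptions.

(a) Each point of $D$ has a complex neighborhood, independent of $\Omega$, on which the $S_{ij}$ are holomorphic in $u$ and bounded uniformly in $\epsilon,w,\Omega$. They converge locally uniformly to continuous functions $\bar S_{ij}$.

(b) On these neighborhoods the contact currents are holomorphic and converge uniformly to functions $\bar I_0$ and $\bar I_N$.

(c) The contacts have positive total differential conductance: $\kappa=\partial(\bar I_N-\bar I_0)/\partial u_N>0$.

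(d) The subband spacings exceed $2A$.

Assumption (a) holds at any $T>0$ and positive densities if the transmission is analytic in the fields, continuous in the energies, and cut off outside a bounded energy range. Assumption (b) holds for Ohmic contacts. With the same regularity as in (a), it also holds for the microscopic contacts of Refs. [2,3]. Their currents contain only one Lorentzian, and the weights $J_m^2(\alpha)$ placed at $w=m\Omega$ converge weakly to the arcsine distribution.

We first find the interwell current in the limit (3). Barrier $i$ is said to lie in *window* $j$ if $|u_i-E_j|<A$. By (d) it lies in at most one window. In that case we define $\theta_i\in(0,\pi)$, $\rho_i$ and $G_i$ by

$$
u_i-E_j=A\cos\theta_i,\qquad \rho_i=\frac1{\pi A\sin\theta_i},\qquad G_i=\bar S_{ij}(0,E_j-u_i;u). \tag{4}
$$

We write $\theta'=\pi-\theta$ throughout.

Consider the line shape $W(y)=\sum_mJ_m^2(\alpha)L_{2\gamma}(y+m\Omega)$. The Lerche–Newberger formula [10] states that, for noninteger complex $z$,

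$$
\sum_m\frac{J_m^2(\alpha)}{z+m}=\pi\Phi(z),\qquad \Phi(z)=\frac{J_z(\alpha)J_{-z}(\alpha)}{\sin\pi z}.
$$

Splitting the Lorentzian into partial fractions gives

$$
W(A\cos\theta+\Omega\tau)=\frac{i}{2\Omega}\,[\Phi(z_+)-\Phi(z_-)],\qquad z_\pm=\alpha\cos\theta+\tau\pm ig. \tag{5}
$$

To evaluate the Bessel functions we use Schläfli's integral [13],

$$
J_z(\alpha)=\frac1\pi\int_0^\pi\cos(zs-\alpha\sin s)\,ds-\frac{\sin\pi z}{\pi}\int_0^\infty e^{-\alpha\sinh s-zs}\,ds .
$$

Take $z=\alpha\cos\theta+\zeta$, with $\zeta$ complex and bounded and $\theta$ in a compact part of $(0,\pi)$. The second term is $O(1/\alpha)$ because $\sinh s\ge s$. The first has one nondegenerate stationary point, $s=\theta$. Hence, uniformly,

$$
J_z(\alpha)=\sqrt{\frac{2}{\pi\alpha\sin\theta}}\,\cos\chi+O(1/\alpha),\qquad
\chi=\alpha(\sin\theta-\theta\cos\theta)-\frac\pi4-\theta\zeta .
$$

Replacing $(\theta,\zeta)$ by $(\theta',-\zeta)$ gives the same formula for $J_{-z}$, with $\chi+\pi z$ in place of $\chi$. With $a=e^{-2i\chi}$ and $b=e^{2i(\chi+\pi z)}$ we have

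$$
\frac{2i\cos\chi\,\cos(\chi+\pi z)}{\sin\pi z}=\frac{(1+a)(1+b)}{1-ab}.
$$

At $z=z_+$ and $\tau=0$, these numbers are $a=e^{-2g\theta+i\xi}$ and $b=e^{-2g\theta'+i\eta}$, where

$$
\xi=\frac\pi2-2\alpha(\sin\theta-\theta\cos\theta),\qquad \eta=2\pi\alpha\cos\theta-\xi. \tag{6}
$$

A nonzero $\tau$ adds $2\theta\tau$ to $\xi$ and $2\theta'\tau$ to $\eta$. The two terms of (5) are complex conjugates for real $\tau$. Thus, for bounded complex $\tau$ with $|\mathrm{Im}\,\tau|\le g/4$,

$$
W(A\cos\theta+\Omega\tau)=\frac{P_\theta(\xi+2\theta\tau,\ \eta+2\theta'\tau)+O(\alpha^{-1/2})}{\pi A\sin\theta}. \tag{7}
$$

Here $P_\theta$ is given for real phases, and then by analytic continuation, by

$$
P_\theta(\xi,\eta)=\mathrm{Re}\,\frac{(1+a)(1+b)}{1-ab}
=\frac{\sinh2\pi g+\sinh(2g\theta')\cos\xi+\sinh(2g\theta)\cos\eta}{\cosh2\pi g-\cos(\xi+\eta)}. \tag{8}
$$

We now return to the full current (2). Let $u^*$ range over a compact subset of $D$ that avoids the window edges $|u_i-E_j|=A$. Let $t\in\mathbb C^N$ be bounded, with $|\mathrm{Im}\,t_i|\le g/4$ for $i\le M$. Denote by $P_i(\tau)$ the function $P_\theta(\xi+2\theta\tau,\eta+2\theta'\tau)$ belonging to $u_i^*$. Then, uniformly,

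$$
I_i(u^*+\Omega t)=
\begin{cases}G_i\rho_iP_i(t_i)+o(1)&\text{if barrier $i$ lies in a window},\\ o(1)&\text{otherwise}.\end{cases} \tag{9}
$$

To prove this, note that $|L_\gamma(x+iy)|\le\frac43L_\gamma(x)$ for $|y|\le\gamma/2$. Fix $j$ and a small $\delta>0$. Since $S_{ij}$ is bounded and $\sum_mJ_m^2=1$, the part of (2) with $|\epsilon|>\delta$ or $|\mathrm{Re}\,u_i-E_j+m\Omega|>\delta$ is $O(\gamma/\delta^2)$.

If $u_i^*$ is outside window $j$, the remaining terms have $|m|\ge(1+\delta')\alpha$ for some $\delta'>0$. Their total Bessel weight is exponentially small in $\alpha$ by Kapteyn's inequality [13]. Each energy integral is $O(1/\gamma)$, so these terms vanish in the limit.

If $u_i^*$ is inside window $j$, the absolute weight multiplying $S_{ij}$ is at most $\frac43W(\mathrm{Re}\,u_i-E_j)$, which is bounded by (7). On the remaining range, $S_{ij}-G_i$ tends uniformly to zero when first $\Omega\to0$ and then $\delta\to0$. We may therefore replace $S_{ij}$ by $G_i$ everywhere. The two Lorentzians then convolve to $L_{2\gamma}$, and (7) gives (9).

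Equation (9) shows that each barrier current oscillates on the scale $\hbar\omega$, with a relative amplitude that stays finite. Its extremes can be found exactly. Put $t_a=(1-a)/(1+a)$ and $t_b=(1-b)/(1+b)$, so that

$$
P_\theta=\mathrm{Re}\,\frac{2}{t_a+t_b}.
$$

As $\xi$ varies, $t_a$ runs over the circle with real diameter $[\tanh g\theta,\coth g\theta]$. The same holds for $t_b$ with $\theta'$. Their sum lies in the disk whose diameter is the sum of these two intervals, and it reaches both ends of that diameter. Inversion maps this disk to another disk with a real diameter. The range of $P_\theta$ is therefore $[P_-,P_+]$, where

$$
P_-(\theta)=\frac{2}{\coth g\theta+\coth g\theta'},\qquad
P_+(\theta)=\frac{2}{\tanh g\theta+\tanh g\theta'}. \tag{10}
$$

In particular $0<P_-<1<P_+$ for every $g$.

Two further properties of $P_\theta$ are needed. First, it is not constant on any line $(\xi+2\theta\tau,\eta+2\theta'\tau)$. Indeed, by (8) the equation $P_\theta=p$ reads

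$$
\sinh2\pi g-p\cosh2\pi g+\sinh(2g\theta')\cos\xi+\sinh(2g\theta)\cos\eta+p\cos(\xi+\eta)=0. \tag{11}
$$

Along such a line only the last term has frequency $2\pi$. An identity would force $p=0$, which is below $P_-$.

Second, for $\theta\ne\pi/2$ the function $P_\theta$ has only four critical points on the torus. The gradient of $\mathrm{Re}(2/t)$ never vanishes, so at a critical point the tangents of the two circles are parallel. Then $t_a+t_b$ lies on a circle with real center and the same tangent direction. Its radius is the sum or the difference of the two radii, and is nonzero for $\theta\neq\pi/2$. On either circle, $\mathrm{Re}(2/t)$ is stationary only at the two real points.

We can now compute how often the current of one barrier crosses a given level. Define

$$
\nu(\theta,p)=\frac1{4\pi^2}\oint_{P_\theta=p}\big|\theta\,d\eta-\theta'\,d\xi\big|, \tag{12}
$$

where the integral runs over the level curve on the torus. We take $\theta\neq\pi/2$, since that single value will not affect any integral.

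Consider the map that sends a regular point $x$ of the level curve and a number $\tau\in[0,1]$ to the initial phases $x-\tau(2\theta,2\theta')$. Its critical points are the tangencies between lines and the level curve. By Sard's theorem, and because $P_\theta$ has finitely many critical points, almost every initial phase gives only simple zeros of $P_\theta-p$ on $0\le\tau\le1$, with none at the ends. The area formula for the same map shows that the number of these zeros has phase average $2\nu$. Upward and downward crossings have equal averages, because the phases at $\tau=0$ and $\tau=1$ are both uniformly distributed. *Each kind of crossing thus has mean density $\nu$.*

This density vanishes for $p\notin[P_-,P_+]$ and is positive for $P_-<p<P_+$. In the latter case the level set separates the torus and so contains a smooth arc. If $\nu$ were zero, that arc would lie on one of the lines above, and $P_\theta$ would be constant on that line.

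We turn to the self-consistent problem. By (c), the *load surface* $\bar I_0=\bar I_N$ is a graph $u_N=s(v)$ over an open set of interwell profiles $v=(u_1,\dots,u_M)$. Let $I(v)$ be the common contact current on it, and put

$$
p_i(v)=\frac{I(v)}{G_i\rho_i},\qquad \nu_i(v)=\nu(\theta_i,p_i).
$$

We set $\nu_i=0$ if barrier $i$ lies in no window or if $G_i=0$. Let $D'$ be the set $D$ with the window edges and the zeros of $\bar I_0$ removed. A stationary state has *index* $k$ if the linearization of (1) has $k$ eigenvalues with positive real part and none with zero real part. States of index zero are asymptotically stable.

**Counting law.** *Assume (a)–(d), and let $f$ be continuous with compact support in $D'$. For every $g>0$ and $k=0,\dots,N-1$, in the limit (3),*

$$
\boxed{\;(\hbar\omega)^{N-1}\!\!\sum_{\text{states }u\text{ of index }k}\!\!f(u)\ \longrightarrow\ \binom{N-1}{k}\int f\big(v,s(v)\big)\prod_{i=1}^{N-1}\nu_i(v)\;dv\;} \tag{13}
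$$

*The number of all other stationary states in the support of $f$ is $o(\alpha^{N-1})$.*

The proof divides the profiles into cells of side $\Omega$. We bound the number of states in a cell, identify the states and their indices in a typical cell, and average over the cells.

By a partition of unity we may take the support of $f$ inside a small neighborhood of one point of $D'$. If that point is off the load surface, $R_N$ has no zero nearby for small $\Omega$. If some barrier lies in no window or has $G_i=0$, then (9) gives $|I_i|<|I_0|$ nearby. In these cases both sides of (13) vanish.

In the remaining case we use (b), (c) and the implicit function theorem to solve $R_N=0$. The solution $u_N=s_\Omega(v)$ is holomorphic on a fixed complex neighborhood and converges uniformly to $s$. Its derivatives are therefore bounded on a smaller neighborhood, and (9) applies on its graph. There the other $M$ stationarity conditions become

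$$
R_i(v+\Omega\tau)=G_i\rho_i\,[P_i(\tau_i)-p_i]+o(1)=0. \tag{14}
$$

The error is uniform in $v$ and in bounded complex $\tau$ with $|\mathrm{Im}\,\tau_i|\le g/4$. Let $Z(v)$ be the number of solutions with $\tau\in[0,1]^M$, and let $Z_k(v)$ be the number with index $k$.

*The number $Z(v)$ is bounded uniformly in $v$ and in small $\Omega$.* Suppose it diverged along a sequence with $\Omega\to0$. Pass to a subsequence along which $v$ and all the phases (6), taken modulo $2\pi$, converge. Each limiting function $P_i-p_i$ is holomorphic and nonconstant. We can therefore enclose $[0,1]$ in a rectangle, inside the strip, whose boundary contains none of its zeros. The limiting map in (14) then has no zero on the boundary of the product of these $M$ rectangles, and finitely many zeros inside. By Rouché's theorem in several variables [14], every holomorphic map sufficiently close to it has the same number of zeros there, counted with multiplicity. This contradicts the divergence.

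*In a typical cell the states are determined by the crossings.* Regard the $2M$ phases $\psi=(\xi_i,\eta_i)$ as free variables. Call $(v,\psi)$ regular if every $P_i-p_i$ has only simple zeros on $[0,1]$ and none at the ends. The regular set is open, and it has full measure by the argument following (12). Cauchy's estimates show that (14) also holds for first derivatives. Hence, uniformly on compact subsets of the regular set and for small $\Omega$, the states in a cell correspond one to one to the choices of a zero $\tau_i$ for each $i$.

*The index of such a state is the number of negative slopes* $\sigma_i=G_i\rho_iP_i'(\tau_i)$. Let $k$ be this number and let $\Lambda_{il}=\partial R_i/\partial u_l$. Differentiating (9), and using the boundedness of the contact derivatives, we obtain

$$
\Omega\Lambda=\mathrm{diag}(\sigma_1,\dots,\sigma_M,0)+o(1),\qquad
\Omega^M\det\Lambda=\kappa\prod_{i=1}^M\sigma_i+o(1). \tag{15}
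$$

For the determinant, multiply the first $M$ rows by $\Omega$ and note that the last row is bounded, with $\Lambda_{NN}=\kappa+o(1)$.

The matrix $C^{-1}\mathrm{diag}(\sigma,0)$ is similar to the symmetric matrix $C^{-1/2}\mathrm{diag}(\sigma,0)C^{-1/2}$. By Sylvester's law of inertia it has $k$ negative eigenvalues, $M-k$ positive ones, and a simple zero eigenvalue. Thus $\Omega C^{-1}\Lambda$ has $M$ eigenvalues bounded away from the imaginary axis, of which $k$ have negative real part. Their product has sign $(-1)^k$. By (15) the full determinant has the same sign, so the remaining eigenvalue is real and positive. The growth rates of (1) are the eigenvalues of $-C^{-1}\Lambda$, and the index is $k$.

Let $z_k(v,\psi)$ count the choices of zeros with exactly $k$ negative slopes. Each barrier contributes on average $\nu_i$ zeros of each sign, and different barriers involve different phases. The average over $\psi$ is therefore

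$$
\langle z_k(v,\cdot)\rangle=\binom Mk\prod_{i=1}^M\nu_i(v). \tag{16}
$$

*The actual phases $\psi_\Omega(v)$ realize this average.* From (4) and (6),

$$
\frac{d\xi_i}{du_i}=\frac{2\theta_i}{\Omega},\qquad \frac{d\eta_i}{du_i}=\frac{2(\pi-\theta_i)}{\Omega}.
$$

For integers $(l,l')\neq(0,0)$, the function $l\theta+l'(\pi-\theta)$ has at most one zero. Remove a short interval around that zero and integrate by parts. This shows that the integral of $e^{i(l\xi_i+l'\eta_i)}$ against a smooth function of $u_i$ tends to zero. The $u_i$ are independent coordinates on the load surface. Approximation by sums of products of such functions then gives

$$
\int H\big(v,\psi_\Omega(v)\big)\,dv\longrightarrow\int\langle H(v,\cdot)\rangle\,dv \tag{17}
$$

for every continuous $H$ of compact support.

Choose a continuous cutoff $0\le\beta(v,\psi)\le1$ with compact support in the regular set. For small $\Omega$ we have $\beta Z_k=\beta z_k$ at $\psi=\psi_\Omega(v)$. The function $\beta z_k$ is continuous, so (17) applies to $f\beta z_k$. Because $Z$ is bounded, the omitted part of $\int fZ_k\,dv$ is at most a constant times $\int|f|(1-\beta)\,dv$. Equation (17) applies to this integral too, and its limit tends to zero as $\beta$ increases to one on the regular set. With (16) we conclude that

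$$
\int fZ_k\,dv\longrightarrow\binom Mk\int f\prod_i\nu_i\,dv,
$$

where $f$ stands for $f(v,s(v))$. The same estimate gives $\int|f|\,(Z-\sum_{k=0}^MZ_k)\,dv\to0$.

Finally, a given state is counted in $Z_k(v)$ exactly when $v$ lies in a cube of volume $\Omega^M$ adjacent to it. There are $O(\Omega^{-M})$ states and $f$ is uniformly continuous. Hence $\int fZ_k\,dv=\Omega^M\sum f(u)+o(1)$, with the sum over states of index $k$. This completes the proof of (13).

The law identifies the field profiles that the radiation can hold. Consider a point of the load surface in $D'$ with every interwell barrier in a window. It is a limit of stable states if, for all $i$,

$$
\frac{2}{\coth g\theta_i+\coth g\theta_i'}\;<\;\frac{\pi A\sin\theta_i}{G_i}\,I\;<\;\frac{2}{\tanh g\theta_i+\tanh g\theta_i'}. \tag{18}
$$

Indeed, the density in (13) is then positive almost everywhere nearby, so every small neighborhood contains of order $(eFd/\hbar\omega)^{N-1}$ stable states. They make up a fraction $2^{-(N-1)}$ of all states there, whatever the doping, temperature and linewidth. Conversely, (9) and (10) show that every limit of stationary states in $D'$ satisfies (18) with $\le$ in place of $<$. The criterion is thus sharp up to its boundary.

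Without radiation, the estimate used for (9) forces each $u_i$ onto a resonance $E_j$ whenever the limiting current is nonzero. The radiation replaces this finite set of profiles by the open set (18). With Ohmic contacts $I_0=u_0/r_0$ and $I_N=u_N/r_N$, the current is

$$
I=\frac{U-u_1-\dots-u_M}{r_0+r_N}.
$$

Wherever (18) can be met, the stable branches therefore become dense in a two-dimensional region of the I–V plane.

The conditions can be met for any $g$, any doping and any $N\geq2$. Take a uniform, neutral profile $u_0=\dots=u_N$ in the C1–C2 window, so that $G_i\rho_i$ has a common positive value. Choose Ohmic contacts that carry this current at that drop. Then every $p_i=1$, and (18) holds because $P_-<1<P_+$. It continues to hold for nearby biases and contact resistances. No threshold in $\hbar\omega/\gamma$ has to be exceeded, although the allowed range narrows as the sidebands merge.

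Equation (18) also gives a criterion for domain walls. For C1–C2 tunneling with an empty final subband and constant transmission, $G_i$ is proportional to $n_i$. Take two neutral domains with drops $E_2-A\cos\theta$ and $E_2+A\cos\theta$, one supported by absorption and the other by emission. Let them meet at a single well of density $n_w$. The two domains have the same $\rho$ and $P_\pm$. A current satisfying (18) in both domains and at the wall exists if and only if

$$
\tanh g\theta\,\tanh g\theta'\;<\;\frac{n_w}{N_D}\;<\;\coth g\theta\,\coth g\theta'. \tag{19}
$$

The contacts must then supply that current. The upper inequality has the peak-to-valley form of the static sufficient condition of Ref. [5]. Here the ratio is known in closed form, and depletion walls are included.

The coefficient in (13) has a simple maximum, namely $\nu\le1$. Along a line, the left side of (11) is a nonzero sum of at most seven exponentials with frequencies in $[-2\pi,2\pi]$. Such a sum has at most $2\ell+6$ zeros in an interval of length $\ell$ [15]. Its mean number of zeros is $2\nu\ell$, and letting $\ell\to\infty$ gives the bound.

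This maximum is approached for resolved sidebands. Let $g\to0$ at fixed $\theta$ and $p>0$. Equation (8) gives $P_\theta\to0$ where $\xi+\eta\equiv\pi$, and $P_\theta\to\infty$ where $\xi+\eta\equiv0$, unless $\cos\xi=-1$. These two situations alternate once per unit of $\tau$. The probability of an upward crossing in each such period thus tends to one, and $\nu\to1$. There is then one stable state per volume $(\hbar\omega)^{N-1}$ of profiles that lie in windows and have $IG_i>0$ for all $i$. If these profiles cover the whole C1–C2 window at every barrier, the corresponding count is $(2eFd/\hbar\omega)^{N-1}$.

The law is asymptotic and refers to the time-averaged rate equations at $T>0$ without noise. We have not estimated its rate of convergence, and we make no quantitative claim for the sample parameters of Ref. [2]. States that approach a window edge are not counted. Neither are states whose current vanishes in the limit, such as those containing a neutral C1–C1 domain. Any such states add to the total given by (13).

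To conclude, we have derived the leading number of stationary states of a strongly irradiated SL, resolved by field profile and by number of unstable modes. The photoinduced coexistence previously found in numerical examples grows as $(eFd/\hbar\omega)^{N-1}$, with the coefficient given by (12) and (13). The stable profiles fill the region (18) at every ratio of linewidth to photon energy.

---

[1] B. J. Keay *et al.*, Phys. Rev. Lett. **75**, 4098 (1995).

[2] R. Aguado and G. Platero, *Photon assisted electric field domains in doped semiconductor superlattices*, arXiv:cond-mat/9712032.

[3] R. Aguado, G. Platero, M. Moscoso and L. L. Bonilla, Phys. Rev. B **55**, R16053 (1997).

[4] R. Aguado and G. Platero, Phys. Rev. Lett. **81**, 4971 (1998); G. Platero and R. Aguado, Phys. Rep. **395**, 1 (2004).

[5] A. Wacker, M. Moscoso, M. Kindelan and L. L. Bonilla, Phys. Rev. B **55**, 2466 (1997); A. Carpio, L. L. Bonilla, A. Wacker and E. Schöll, Phys. Rev. E **61**, 4866 (2000).

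[6] J. P. Keener, SIAM J. Appl. Math. **47**, 556 (1987); M. Moscoso, J. Galán and L. L. Bonilla, *ibid.* **60**, 2029 (2000).

[7] J. Waldmann, J. Jaurigue and K. Lüdge, arXiv:2607.29212.

[8] P. K. Tien and J. P. Gordon, Phys. Rev. **129**, 647 (1963).

[9] D. M. Berns *et al.*, Phys. Rev. Lett. **97**, 150502 (2006); S. N. Shevchenko, S. Ashhab and F. Nori, Phys. Rep. **492**, 1 (2010).

[10] B. S. Newberger, J. Math. Phys. **23**, 1278 (1982). For its use in driven quantum systems see P. Kuklinski, M. Warnock and D. A. Hague, arXiv:2201.00630.

[11] M. Kac, Amer. J. Math. **65**, 609 (1943); S. O. Rice, Bell Syst. Tech. J. **24**, 46 (1945); G. Ben Arous, Y. V. Fyodorov and B. A. Khoruzhenko, arXiv:2008.00690.

[12] R. Abeyaratne, C. Chu and R. D. James, Philos. Mag. A **73**, 457 (1996).

[13] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944), Secs. 6.2 and 8.7. Kapteyn's inequality is $|J_m(mx)|\le\big[xe^{\sqrt{1-x^2}}/(1+\sqrt{1-x^2})\big]^m$ for integer $m\geq1$ and $0<x\le1$.

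[14] N. G. Lloyd, J. London Math. Soc. (2) **20**, 259 (1979).

[15] G. Pólya and G. Szegő, *Problems and Theorems in Analysis I* (Springer, 1972), Part III, Problem 206.2.
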